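# Randomly permuted ADMM: almost sure divergence on convex problems, dimension-free convergence on quadratic ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-block ADMM can diverge, and randomly permuting the blocks in every iteration is a well-known proposed remedy. We show that this remedy fails. There is a smooth, strongly convex, separable problem with three blocks on which ADMM converges linearly in each of the six fixed orders, while randomly permuted ADMM diverges exponentially with probability one. No fixed damping of the multiplier step and no fixed number of inner sweeps prevents this.

For convex quadratic objectives, damping by an absolute constant does suffice. We prove almost sure and mean-square linear convergence, at a rate with no explicit dependence on the number of blocks. For nonsmooth separable objectives, a proximal term and polylogarithmically many sweeps per multiplier update restore convergence.

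## 1. Introduction

Consider the convex problem

$$
\min_{x=(x_1,\dots,x_n)} F(x)\quad\text{subject to}\quad Ax=\sum_{i=1}^n A_ix_i=b. \tag{1}
$$

Necoara and Takáč [1] ask how to solve such problems by cheap randomized updates when several constraints couple the variables. Their iterates stay feasible, so a coordinate update must generically move more coordinates than there are constraints. The standard way to update only one block at a time uses the augmented Lagrangian

$$
L(x,\lambda)=F(x)+\langle\lambda,Ax-b\rangle+\tfrac\beta2|Ax-b|^2 .
$$

A *sweep* in the order $\pi$ minimizes $L$ exactly over $x_{\pi(1)},\dots,x_{\pi(n)}$ in turn. One iteration of **RP-ADMM** performs $T$ sweeps in independent, uniformly random orders and then sets

$$
\lambda\leftarrow\lambda+\gamma\beta(Ax-b).
$$

The method of Sun, Luo and Ye [3] is the case $\gamma=T=1$.

### Previous results

- With a fixed order, three-block ADMM can diverge even on a linear system (Chen, He, Ye and Yuan [2]; see also [9]). Wang, Yin and Zeng [8] give a divergent example in which the order alternates deterministically.
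- Sun, Luo and Ye [3] proved that the *expected iterates* of RP-ADMM converge on nonsingular linear systems. When $A^\top A$ has equal diagonal entries, their bound is $O\big(n\frac{\lambda_{\rm avg}}{\lambda_{\min}}\log\frac1\epsilon\big)$ iterations, in terms of the eigenvalues of $A^\top A$.
- Chen, Li, Liu and Ye [4] extended convergence of the expected iterates to convex quadratic objectives. They describe this as "a good indicator of the expected convergence of RPADMM in more general cases."
- Convergence of the expected iterates does not imply convergence of an actual run. Mihić, Zhu and Ye [5] give a criterion for almost sure convergence that has to be checked on each instance. Cipolla and Gondzio [6] study the quadratic case as an inexact augmented Lagrangian method. Hu, Seiler and Rantzer [7] list mean-square rates for RP-ADMM as open.

To my knowledge, it has been open whether RP-ADMM converges on general convex problems, either almost surely or in expectation. The main theorem answers both questions negatively.

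### New results

**Theorem 1 (divergence).** Let $\beta>0$, $\gamma\in(0,2)$ and $T\ge1$ be arbitrary. There is an instance of (1) with three blocks, four variables and three constraints with the following properties. The objective is separable and strongly convex with Lipschitz gradient, $A$ has full row rank, and each $A_i$ has full column rank. Moreover:

**(a)** In each of the six fixed orders, ADMM converges linearly to the unique KKT point from every starting point.

**(b)** From Lebesgue-almost every starting point, RP-ADMM satisfies
$$\liminf_{k\to\infty}\tfrac1k\log|x^k|>0\quad\text{almost surely.}$$

**(c)** If $T=1$, then for these starting points the expected iterates $\mathbb E(x^k,\lambda^k)$ are unbounded.

For the positive results, let
$$F(x)=\tfrac12x^\top Hx+\sum_i f_i(x_i),$$
with $H\succeq0$ and each $f_i$ proper, closed and convex. Assume that a KKT point exists. Put $G=H+\beta A^\top A$, and assume that its block diagonal part $D$ is positive definite.

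Rescale $x$ by $D^{1/2}$, the constraints by $\sqrt\beta$, and $\lambda$ by $1/\sqrt\beta$. This leaves the algorithm unchanged and gives **$\beta=1$ and $D=I$**. Theorems 2 and 3 are stated in these units. We write $S=I+G$ and $|x|_S^2=x^\top Sx$.

**Theorem 2 (quadratic problems).** Suppose that the $f_i$ are linear and $0<\gamma\le T/(T+64)$, for example $T=1$ and $\gamma=1/65$. Then RP-ADMM converges to a KKT point almost surely and in mean square.

More precisely, let $\sigma$ be the smallest positive number among the eigenvalues of $GS^{-1}$ and $AS^{-1}A^\top$, and put
$$
\mathcal E_k=\min_{(x^*,\lambda^*)\ \mathrm{KKT}}\Big\{|x^k-x^*|_S^2+\tfrac T\gamma|\lambda^k-\lambda^*|^2\Big\}.
$$
Then
$$
\mathbb E\,\mathcal E_k\le136\Big(1-\frac{\gamma\sigma}{6T}\Big)^k\mathcal E_0 .
$$

In the setting of [3], $1/\sigma=1+\lambda_{\rm avg}/\lambda_{\min}$. So constant damping replaces convergence of the mean by mean-square convergence, and it removes the factor $n$.

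For nonsmooth problems we use the following variant. Start from $x^0\in\operatorname{dom}F$ and $\lambda^0=0$. To obtain $x^{k+1}$, start at $x^k$ and apply
$$T_k=\lceil96(8+3\log_2n)\ln(k+2)\rceil$$
random sweeps to
$$
F_k(x)=L(x,\lambda^k)+\tfrac12|x-x^k|^2 .
$$
Then set $\lambda^{k+1}=\lambda^k+Ax^{k+1}-b$.

**Theorem 3 (a repair).** This method converges almost surely to a KKT point. Let $(x^*,\lambda^*)$ be any KKT point, and put
$$\mathcal R^2=|x^0-x^*|^2+|\lambda^*|^2+2\big(F_0(x^0)-\min F_0\big).$$
For an absolute constant $C$, the averages $\bar x^N=\frac1N\sum_{k=1}^Nx^k$ satisfy
$$
\mathbb E|F(\bar x^N)-F(x^*)|\le \frac{C\mathcal R^2}{N},\qquad \mathbb E|A\bar x^N-b|\le \frac{C\mathcal R}{N} .
$$

**Scope.** The instance in Theorem 1 depends on $(\beta,\gamma,T)$, and its growth rate is small. Almost sure convergence on *quadratic* problems with $\gamma=T=1$ is not settled here.

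Theorems 2 and 3 use two estimates for a single random sweep, Lemmas 5 and 6. A recent preprint [10] treats randomly permuted coordinate descent. Its text was not available to me and it may overlap with these two lemmas, so I prove them in full and claim no priority for them. Theorem 1 does not use them.

## 2. Proof of Theorem 1

The mechanism is parametric resonance, as in pumping a swing. One primal direction and one multiplier form a slow, weakly damped oscillator. In a fixed order, its effective mass is constant. In a random order, its mass depends on the local curvature of the third block. We make that curvature depend on the phase of the oscillator, so that each revolution gains energy. The proof uses the classical ideas of invariant cones and averaging.

### 2.1 The instance

Multiplying $F$ and $\lambda$ by $\beta$ reduces the claim to $\beta=1$. Let
$$\varphi(t)=\tfrac12t^2+\tfrac12\max(t,0)^2 .$$
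Its curvature is $1$ for $t<0$ and $2$ for $t>0$. The blocks are $x_1\in\mathbb R$, $x_2\in\mathbb R$ and $x_3=(v,w)\in\mathbb R^2$. The problem is

$$
\begin{aligned}
\min\quad&\varepsilon\delta(x_1^2+x_2^2)+\varphi(v)+\varphi(w)\\
\text{s.t.}\quad&c_1:=x_1+x_2+\tau(v+w)=0,\\
&c_2:=w-\varepsilon M(x_1-x_2)=0,\\
&c_3:=\varepsilon(x_1-x_2+Mv)=0 .
\end{aligned}\tag{2}
$$

The positive parameters are chosen in this order: $\tau$ small, $M$ large, $\delta\le1$ small, $\varepsilon$ small. The structural claims of the theorem are immediate, and the only KKT point is the origin.

In this section, constants in $O(\cdot)$ may depend on $\gamma,T,\tau,M,\delta$, but not on $\varepsilon$. The numbered constants $C_0,C_1,C_2$ depend only on $\gamma,T,\tau$.

Use the linear coordinates
$$
p=(Y,P)=\big(\varepsilon(x_1-x_2),\ \varepsilon\lambda_3\big),\qquad u=(s,v,w,\lambda_1,\lambda_2),\quad s=x_1+x_2 .
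$$
We call $p$ slow and $u$ fast. Put
$$
z=\lambda_1+s+\tau(v+w),\qquad R=P+\delta Y .
$$
Then $c_2=w-MY$ and $c_3=Y+\varepsilon Mv$.

An increment $d_1$ of $x_1$ adds $(d_1,\varepsilon d_1)$ to $(s,Y)$. An increment $d_2$ of $x_2$ adds $(d_2,-\varepsilon d_2)$. Each block update is determined by its optimality condition, evaluated after the update:

$$
\begin{aligned}
\text{block 1:}\quad&z+R+\varepsilon\,[\delta s-M(\lambda_2+c_2)+c_3]=0,\\
\text{block 2:}\quad&z-R+\varepsilon\,[\delta s+M(\lambda_2+c_2)-c_3]=0,\\
\text{block 3:}\quad&\varphi'(v)+\tau z+MP+\varepsilon Mc_3=0,\\
&\varphi'(w)+\tau z+\lambda_2+w-MY=0 .
\end{aligned}\tag{3}
$$

The multiplier update adds $\gamma(c_1,c_2,\varepsilon c_3)$ to $(\lambda_1,\lambda_2,P)$.

These rules also make sense at $\varepsilon=0$, which we call the *frozen system*. In it, $p$ is constant, block 1 sets $z=-R$, and block 2 sets $z=R$. We use two elementary facts.

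**(F1)** Run one true iteration and one frozen iteration from the same state with the same orders. All intermediate states and increments differ by $O(\varepsilon)(|p|+|u|)$. Indeed, each block update solves a strongly monotone equation for its increment, the terms containing $\varepsilon$ are linear in the state, and the frozen updates are Lipschitz.

**(F2)** The difference of two runs with the same orders obeys the same rules, with $\varphi'(v)$ and $\varphi'(w)$ replaced by $m_vv$ and $m_ww$. Here $m_v,m_w\in[1,2]$ are secant slopes of $\varphi'$, which may change between updates. The resulting iteration matrices depend continuously on the parameters, uniformly over all slopes and orders.

### 2.2 The fast variables contract

First take $\tau=\varepsilon=0$ and two states with the same $p$. By (F2), their difference after one iteration satisfies
$$
\Delta s^+=-\Delta\lambda_1,\qquad \Delta v^+=0,\qquad \Delta w^+=-\frac{\Delta\lambda_2}{1+m_w},
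$$
$$
\Delta\lambda_1^+=(1-\gamma)\Delta\lambda_1,\qquad \Delta\lambda_2^+=\Big(1-\frac{\gamma}{1+m_w}\Big)\Delta\lambda_2 .
$$
Let $\rho_0=\max(|1-\gamma|,\,1-\gamma/3)<1$. This map has norm at most $(1+\rho_0)/2$ with respect to
$$
\|u\|=|\lambda_1|+|\lambda_2|+\tfrac{1-\rho_0}{2}\big(|s|+|v|+|w|\big).
$$

Fix $\rho$ with $(1+\rho_0)/2<\rho<1$. By continuity, we can **fix $\tau>0$** so that at $\varepsilon=0$ the norm of $\Delta u\mapsto\Delta u^+$ is less than $\rho$ for all slopes and orders. This choice does not involve $M$ or $\delta$.

For small $\varepsilon$, any two runs with the same orders then satisfy
$$
\|\Delta u^+\|\le\rho\|\Delta u\|+C|\Delta p|,\qquad |\Delta p^+-\Delta p|\le C\varepsilon\big(|\Delta p|+\|\Delta u\|\big), \tag{4}
$$
with $C$ independent of $\varepsilon$. Comparing with the zero run gives the same bounds for a single run.

### 2.3 An invariant cone

Put $\rho_1=(1+\rho)/2$ and $\Theta=2C/(1-\rho)$, and let
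$$\mathcal C=\{(p,u):\|u\|\le\Theta|p|\}.$$
Take $\varepsilon$ so small that $\rho_2:=1-C(1+\Theta)\varepsilon>\rho_1$. For a difference lying in $\mathcal C$, (4) gives
$$
|\Delta p^+|\ge\rho_2|\Delta p|,\qquad \|\Delta u^+\|\le\rho_1\Theta|\Delta p| .
$$
So $\mathcal C\setminus\{0\}$ is invariant, both for runs and for differences of runs.

Call a run *exceptional* if it never enters $\mathcal C\setminus\{0\}$. Outside $\mathcal C$, (4) gives $\|u^+\|\le\rho_1\|u\|$. Hence an exceptional run tends to zero at rate $\rho_1^k$.

Fix a sequence of orders and $u_0$. Two runs with different $p_0$ satisfy $|\Delta p_k|\ge\rho_2^k|\Delta p_0|$, so at most one of them is exceptional. By Fubini's theorem, **from almost every starting point, the random run almost surely enters $\mathcal C\setminus\{0\}$.**

Inside the cone, $p_{k+1}=p_k+O(\varepsilon|p_k|)$, and the fast variables track the slow ones.

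**Lemma 4.** Let $u^*(p)$ be Lipschitz and independent of $\varepsilon$, with $u^*(0)=0$. Suppose that every frozen iteration with the orders in use moves $u^*(p)$ by at most $a|p|$. Then, after a deterministic number of iterations in $\mathcal C\setminus\{0\}$, and at all later times,
$$
\|u_k-u^*(p_k)\|\le\Big(\frac a{1-\rho}+O(\varepsilon)\Big)|p_k| .
$$

*Proof.* In the cone, $e_k=\|u_k-u^*(p_k)\|/|p_k|$ is $O(1)$. By (F1), the contraction of the frozen map, and $p_{k+1}=p_k+O(\varepsilon|p_k|)$, we have $e_{k+1}\le\rho e_k+a+O(\varepsilon)$. Iterating gives the claim. ∎

### 2.4 Fixed orders converge

Fix an order. Let $z_e\in\{R,-R\}$ be the frozen value of $z$ set by the later of blocks 1 and 2. Let $z_*$ be the value set by the block that cyclically precedes block 3. Define $u^*(p)$ by
$$
\begin{gathered}
w=MY,\qquad \varphi'(v)=-MP-\tau z_*,\qquad s=-\tau(v+w),\\
\lambda_1=z_e,\qquad \lambda_2=-\varphi'(w)-\tau z_* .
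\end{gathered}\tag{5}
$$

In a frozen sweep from this state, block 3 finds its equations satisfied and does not move. Blocks 1 and 2 flip $z$ between $R$ and $-R$, with $d_1=-2R$ and $d_2=2R$. The sweep returns to (5), where $c_1=c_2=0$, so the multipliers do not move either.

Thus Lemma 4 applies with $a=0$. Together with (F1), it shows that every non-exceptional run eventually satisfies
$$
p_{k+1}=p_k+\varepsilon Jp_k+O(\varepsilon^2|p_k|),\qquad J=\begin{pmatrix}-4T\delta&-4T\\ \gamma&0\end{pmatrix}.
$$

The matrix $J$ has negative trace and positive determinant. Hence $J^\top X+XJ=-I$ for some $X\succ0$. For small $\varepsilon$, we get $|p_{k+1}|_X^2\le|p_k|_X^2-\frac\varepsilon2|p_k|^2$. So $p_k$ tends to zero linearly, and so does $u_k$, because the run lies in $\mathcal C$. Exceptional runs also converge linearly. This proves (a).

### 2.5 The drift under random orders

Consider one frozen sweep from any state. Pair each order with the order obtained by exchanging blocks 1 and 2. Let $z_0$ be the value of $z$ just before the first of these two blocks is updated. It is the same for both orders in a pair.

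If blocks 1 and 2 are adjacent, the two values of $d_1-d_2$ are $-3R-z_0$ and $-3R+z_0$. Their sum is $-6R$. Two of the three pairs are of this kind.

The remaining pair is $(1,3,2)$ and $(2,3,1)$. Let $Z(t)$ be the value of $z$ after block 3 when its value before block 3 is $t$. The two values of $d_1-d_2$ are
$$-2R-z_0+Z(-R)\qquad\text{and}\qquad -2R+z_0-Z(R).$$
Subtracting the block 3 equations for these two orders gives
$$
\Delta v=-\frac{\tau\,\Delta Z}{m_v},\qquad \Delta w=-\frac{\tau\,\Delta Z}{1+m_w},\qquad \Delta Z=2R+\tau(\Delta v+\Delta w),
$$
where $\Delta Z=Z(R)-Z(-R)$. Solving for $\Delta Z$ and averaging over the six orders, we obtain
$$
\mathbb E(d_1-d_2)=-h\Big(\frac1{m_v}+\frac1{1+m_w}\Big)R,\qquad h(t)=\frac13\Big(8+\frac1{1+\tau^2t}\Big). \tag{6}
$$
Note that $h(t)\in[2,3]$ for $t\ge0$.

Sum (6) over the $T$ sweeps and use (F1). In the cone, with $(Y,P)=p_k$, this gives
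$$
\mathbb E[p_{k+1}-p_k\mid\text{past}]=\varepsilon\,(-\tilde q_kR,\ \gamma Y)+O(\varepsilon^2|p_k|),\qquad \tilde q_k\in[2T,3T]. \tag{7}
$$

We now identify $\tilde q_k$ away from the coordinate axes. Let $u^\circ(p)$ be given by (5) with $z_e=z_*=0$. If $R$ is replaced by $0$ in the frozen equations, every update fixes $u^\circ$.

The difference between a frozen run and this constant run obeys linear equations as in (F2). Their only input is $R$, and their coefficients contain neither $M$ nor $\delta$. So every intermediate or final state $u'$ of a frozen iteration started at $u$ satisfies
$$
\|u'-u^\circ\|\le C_0\big(\|u-u^\circ\|+|R|\big).
$$

Since $|R|\le2|p|$, Lemma 4 applies with $a=2C_0$. Hence, for small $\varepsilon$ and after the waiting time in that lemma,
$$
|v-v^\circ|+|w-w^\circ|\le C_1|p_k| . \tag{8}
$$
This holds at $u_k$ and throughout every frozen iteration started from $(p_k,u_k)$. The constant $C_1$ does not depend on $M$.

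Now $w^\circ=MY$, while $v^\circ$ has the sign of $-P$ and $|v^\circ|\ge M|P|/2$. Suppose that
$$
\min(|Y|,|P|)>2C_1|p_k|/M . \tag{9}
$$
Then (8) fixes the signs of $v$ and $w$ throughout the frozen iteration, and therefore fixes the slopes in (6). So $\tilde q_k=q(p_k)$, where $q$ is constant on each open quadrant:

| Quadrant | $m_v$ | $m_w$ | $q(p)$ |
|---|---|---|---|
| $Y>0,\ P>0$ | 1 | 2 | $q_1=T\,h(4/3)$ |
| $Y<0,\ P>0$ | 1 | 1 | $q_2=T\,h(3/2)$ |
| $Y<0,\ P<0$ | 2 | 1 | $q_3=T\,h(1)$ |
| $Y>0,\ P<0$ | 2 | 2 | $q_4=T\,h(5/6)$ |

The function $\log h$ is strictly convex, because
$$
(\log h)''(t)=\tau^4\Big[(1+\tau^2t)^{-2}-\big(\tfrac98+\tau^2t\big)^{-2}\Big]>0 .
$$
The pairs $(5/6,\,3/2)$ and $(1,\,4/3)$ have the same sum, and the first is more spread out. Therefore
$$
\eta:=\frac1{4\pi}\log\frac{q_2q_4}{q_1q_3}>0 .
$$
This number does not depend on $M$, $\delta$ or $\varepsilon$.

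### 2.6 Exponential growth

On $\mathbb R^2\setminus\{0\}$, consider the 1-form
$$
\omega=\frac{\gamma Y\,dY+q(p)P\,dP}{\gamma Y^2+q(p)P^2}.
$$
On the axes it equals $dY/Y$ or $dP/P$, whatever the value of $q$. So its coefficients are continuous, locally Lipschitz, and homogeneous of degree $-1$.

On quadrant $j$, it equals $\frac12d\log(\gamma Y^2+q_jP^2)$. Thus $\omega$ is closed, and its integral counterclockwise around the unit circle is
$$
\tfrac12\log\frac{q_1q_3}{q_2q_4}=-2\pi\eta .
$$
Consequently there is a single-valued function $\Lambda$ on $\mathbb R^2\setminus\{0\}$ with
$$
d\Lambda=\omega+\eta\,\frac{Y\,dP-P\,dY}{|p|^2}.
$$
It satisfies $\Lambda(tp)=\Lambda(p)+\log t$ for $t>0$. Hence $\Lambda(p)-\log|p|$ is bounded.

Along the drift in (7),
$$
\nabla\Lambda\cdot(-\tilde q_kR,\ \gamma Y)\ \ge\ \frac{\gamma(q-\tilde q_k)YP}{\gamma Y^2+qP^2}+\eta\,\frac{\gamma Y^2+\tilde q_kP^2}{|p|^2}-C_2\delta .
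$$
The second term is at least $\eta\gamma$, since $\tilde q_k\ge2>\gamma$. The first term vanishes when (9) holds. Otherwise $|YP|\le2C_1|p|^2/M$, so the first term is at least $-C_2/M$, after enlarging $C_2$.

**Fix $M>2C_1$ and $\delta\in(0,1]$** with $C_2(1/M+\delta)\le\eta\gamma/2$. Taylor's formula and (7) then give, for small $\varepsilon$,
$$
\mathbb E[\Lambda(p_{k+1})-\Lambda(p_k)\mid\text{past}]\ge\tfrac12\varepsilon\eta\gamma-O(\varepsilon^2)\ge\tfrac14\varepsilon\eta\gamma .
$$
**Fix $\varepsilon$** small enough for this and for all earlier requirements.

For almost every starting point, the last inequality holds from an almost surely finite stopping time onward. The increments of $\Lambda(p_k)$ are bounded in the cone. The strong law for martingales with bounded increments therefore gives
$$
\liminf_{k\to\infty}\tfrac1k\log|p_k|\ge\tfrac14\varepsilon\eta\gamma\quad\text{almost surely.}
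$$
By (8), eventually
$$|v_k|+|w_k|\ge(M/2-C_1)|p_k|. \tag{10}$$
This proves (b).

### 2.7 The expected iterates

Let $T=1$, and suppose that $\mathbb E(x^k,\lambda^k)$ is bounded.

Blocks 1 and 2 have linear updates, and the next order is independent of $(x^k,\lambda^k)$. Hence the state just before the block 3 update has bounded expectation. By (3), $\varphi'(v_{k+1})$ and $\varphi'(w_{k+1})$ are fixed linear functions of that state and of $(v_{k+1},w_{k+1})$. So they also have bounded expectations.

Since $|t|=2\varphi'(t)-3t$, it follows that $\mathbb E(|v_k|+|w_k|)$ is bounded. But (10) shows that $|v_k|+|w_k|\to\infty$ almost surely, which contradicts Fatou's lemma. This proves (c) and completes the proof of Theorem 1. ∎

**Remark.** We have $\varphi(t)=\min\{a^2+\frac12c^2:\ a-c=t,\ a,c\ge0\}$. Splitting $v$ and $w$ in this way inside block 3 does not change the iterates. So RP-ADMM also diverges on a strictly convex quadratic program with diagonal Hessian and nonnegativity constraints. In particular, neither the result of [4] nor Theorem 2 extends to sign constraints.

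## 3. The progress of one random sweep

In this section, $x^+$ is the result of one sweep from $x$ in a uniformly random order. We identify a block of a vector with its extension by zeros.

**Lemma 5.** Let $f$ be convex and differentiable. Suppose that
$$f(x+h)\le f(x)+\langle\nabla f(x),h\rangle+\tfrac12|h|^2$$
for all $x$ and all $h$ supported on one block. Let the sweep use the updates $x_i\leftarrow x_i-\nabla_if(x)$. Then, for every $y$,
$$
2\,\mathbb Ef(x^+)\le f(x)+f(y)+\tfrac12|y-x|^2 .
$$

*Proof.* Give each block an independent exponential time of rate 1, and update the block once, at that time. Let $X_t$ be the current point and $U_t$ the set of blocks not yet updated. Let $g$ be $\nabla f(X_t)$ restricted to $U_t$. Then $f(X_t)$ decreases to $f(x^+)$.

Define an auxiliary vector $a=a(t)$ supported on $U_t$, starting from $a(0)=y-x$. Between updates it follows $\dot a=h$, where $h:=a+g$. When block $i$ is updated, set $a_i=0$.

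The process is bounded on bounded time intervals. Dynkin's formula therefore gives $\frac d{dt}\mathbb E\psi=\mathbb E\,\mathcal L\psi$ for $C^1$ functions $\psi$, where
$$
\mathcal L\psi(X,a)=\langle\nabla_a\psi,h\rangle+\sum_{i\in U}\big[\psi(X-g_i,\,a-a_i)-\psi(X,a)\big].
$$
Block smoothness and direct calculation give
$$
\mathcal Lf(X+a)\le\tfrac12|a+g|^2,\qquad \mathcal Lf(X)\le-\tfrac12|g|^2,\qquad \mathcal L\,\tfrac12|a|^2=\langle a,g\rangle+\tfrac12|a|^2 .
$$
Hence the expectation of $f(X+a)+f(X)-\frac12|a|^2$ is nonincreasing.

Put $\alpha(t)=\frac12\mathbb E|a|^2$, so that $\alpha'=\mathbb E\langle a,g\rangle+\alpha$. Convexity gives $f(X+a)\ge f(X)+\langle g,a\rangle$. Therefore
$$
\alpha'-2\alpha\le c:=f(x)+f(y)-\alpha(0)-2\,\mathbb Ef(x^+).
$$
Integrating gives $0\le e^{-2t}\alpha(t)\le\alpha(0)+\frac c2(1-e^{-2t})$. Letting $t\to\infty$ yields $c\ge-2\alpha(0)$, which is the claim. ∎

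**Lemma 6.** Let $\Psi(x)=f(x)+\sum_if_i(x_i)$. Suppose that $f$ is a convex quadratic whose Hessian $G$ has identity diagonal blocks, and that the $f_i$ are proper, closed and convex. Let the sweep use exact block minimization. Then, for all $x,y\in\operatorname{dom}\Psi$,
$$
(8+3\log_2n)\big(\Psi(x)-\mathbb E\Psi(x^+)\big)\ge\Psi(x)-\Psi(y)-\tfrac32|y-x|^2 .
$$

*Proof.* If block $i$ is updated when $\nabla_if=g$, the objective falls by
$$
\theta_i(g)=\max_d\Big\{f_i(x_i)-f_i(x_i+d)-\langle g,d\rangle-\tfrac12|d|^2\Big\}.
$$
The maximizer $d$ satisfies
$$\theta_i(g)\ge\tfrac12|d|^2,\qquad \theta_i(g')\ge\theta_i(g)+\langle g-g',d\rangle\quad\text{for all }g'.$$

Let $e_j$ be the displacement after $j$ updates, and let $g^j=\nabla f(x)+Ge_j$. Let $\Delta_j$ be the expected decrease at update $j+1$. Put $\Gamma=\sum_j\Delta_j=\Psi(x)-\mathbb E\Psi(x^+)$.

*Step 1: bound the displacement.* For $j\le l<n$, write $i=\pi(l+1)$ and $d=e_{l+1}-e_l$. Then
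$$
|e_{l+1}-e_j|_G^2-|e_l-e_j|_G^2=2\langle g_i^l-g_i^j,d\rangle+|d|^2\le2\theta_i(g_i^j).
$$
Given the first $j$ choices, $\pi(l+1)$ has the same law as $\pi(j+1)$. Hence
$$\mathbb E|e_l-e_j|_G^2\le2(l-j)\Delta_j .$$

Let $m\ge0$ be the largest integer with $2^{m+1}-2\le n/2$. Then $2^m>n/8$ and $m\le\log_2n$. For $0\le t\le m$, let $j_t$ minimize $\Delta_j$ over $2^t-1\le j\le2^{t+1}-2$. We have
$$j_0=0,\qquad j_{t+1}-j_t\le3\cdot2^t,\qquad \sum_t2^t\Delta_{j_t}\le\Gamma .$$
Put $j=j_m$. Applying Cauchy–Schwarz to $e_j=\sum_{t<m}(e_{j_{t+1}}-e_{j_t})$ gives the first of the following bounds, and $2^m>n/8$ gives the second:
$$
\mathbb E|e_j|_G^2\le6m\Gamma,\qquad n\Delta_j\le8\Gamma . \tag{11}
$$

*Step 2: compare with $y$.* Let $U$ be the set of blocks not updated after $j$ steps. Put $u=y-x$ and $\tilde u=\frac n{n-j}u_U$. Testing each $\theta_i$, $i\in U$, at $d=u_i$ gives
$$
n\Delta_j\ge\Psi(x)-\Psi(y)+\tfrac12|u|_G^2-\tfrac12|u|^2-\mathbb E\langle Ge_j,\tilde u\rangle .
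$$
Each block lies in $U$ with probability $(n-j)/n\ge1/2$. All pairs of blocks lie in $U$ with a common probability, which is at most the square of this number. So, for some $c\in[0,1]$,
$$
\mathbb E|\tilde u|_G^2=\tfrac n{n-j}|u|^2+c\big(|u|_G^2-|u|^2\big)\le|u|_G^2+2|u|^2 .
$$
The lemma now follows from (11) and $\langle Ge_j,\tilde u\rangle\le\frac12|e_j|_G^2+\frac12|\tilde u|_G^2$. ∎

## 4. Proof of Theorem 2

Translate a KKT point to the origin. Up to an additive constant, $2L$ is then
$$
\ell(x,\lambda)=|x|_G^2+2\langle\lambda,Ax\rangle .
$$
The gradient $r=\nabla_xL=Gx+A^\top\lambda$ satisfies $2\langle x,r\rangle=|x|_G^2+\ell$.

**One sweep.** A sweep moves $x$ by $d=-K_\pi r$, where $K_\pi$ is the inverse of the block lower triangular part of $G$ in the order $\pi$. Reversing $\pi$ transposes $K_\pi$. So the matrix $Q=\mathbb EK_\pi$, which is central in [3], is symmetric.

Updating block $i$ lowers $\ell$ by $|d_i|^2$. Thus a sweep lowers $\ell$ by $|d|^2$, which can be written as $-2\langle r,d\rangle=|d|_S^2$. Cauchy–Schwarz gives the first bound below. Lemma 5 with $y=x-S^{-1}r$ gives the second:
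$$
|d|_S^2\le4|r|_{S^{-1}}^2,\qquad \mathbb E|d|^2\ge\tfrac12|r|_{S^{-1}}^2 . \tag{12}
$$
Since $2\langle r,Qr\rangle=\mathbb E|d|_S^2$ and these bounds hold for every vector $r$, we get $\frac14S^{-1}\preceq Q\preceq2S^{-1}$. Hence $B=Q^{-1}$ satisfies
$$
\tfrac12S\preceq B\preceq4S,\qquad B\,\mathbb Ed=-r,\qquad \mathbb E|d|_B^2\le16|r|_{S^{-1}}^2\le32\,\mathbb E|d|^2 . \tag{13}
$$

**One iteration.** Let $y_0=x,\ y_1,\dots,y_T=x^+$ be the points after successive sweeps. Put $\ell_j=\mathbb E\,\ell(y_j,\lambda)$, which is nonincreasing in $j$. By (13),
$$
\mathbb E|y_{j+1}|_B^2\le\mathbb E|y_j|_B^2-\mathbb E|y_j|_G^2-\ell_j+32(\ell_j-\ell_{j+1}).
$$
Sum over $j<T$, and use $\sum_{j<T}\ell_j\ge T\ell_T+(\ell_0-\ell_1)$ together with (12). This gives
$$
\mathbb E|x^+|_B^2+(T+32)\ell_T\le|x|_B^2+32\ell_0-\mathcal D,\qquad \mathcal D:=|x|_G^2+\tfrac12|r|_{S^{-1}}^2 . \tag{14}
$$

Put $\kappa=T/\gamma\ge65$, and define
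$$
\Phi(x,\lambda)=|x|_B^2+32\,\ell(x,\lambda)+\kappa|\lambda|^2 .
$$
Substituting $\lambda^+=\lambda+\gamma Ax^+$ yields
$$
\mathbb E\Phi^+=\mathbb E|x^+|_B^2+(T+32)\ell_T+\kappa|\lambda|^2+\mathbb E\big[(T+64)\gamma|Ax^+|^2-T|x^+|_G^2\big].
$$
The last bracket is nonpositive, because $A^\top A\preceq G$ and $(T+64)\gamma\le T$. By (14),
$$
\mathbb E\Phi^+\le\Phi-\mathcal D. \tag{15}
$$

**The rate.** From $|64\langle\lambda,Ax\rangle|\le32|x|_G^2+32|\lambda|^2$ we obtain
$$
\tfrac12\big(|x|_S^2+\kappa|\lambda|^2\big)\le\Phi\le68|x|_S^2+(\kappa+32)|\lambda|^2 . \tag{16}
$$

The KKT set is a translate of $\ker G\times\ker A^\top$. So $\mathcal D$ does not depend on which KKT point is used as the origin. Therefore (15) also holds for $\Phi_{\min}$, the minimum of $\Phi$ over these choices.

Choose the origin so that $x\perp\ker G$ and $\lambda\perp\ker A^\top$. Then $\sigma|x|_S^2\le|x|_G^2\le\mathcal D$, and
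$$
\sigma|\lambda|^2\le|A^\top\lambda|_{S^{-1}}^2\le\big(|r|_{S^{-1}}+|x|_G\big)^2\le3\mathcal D .
$$
Thus $\sigma\Phi_{\min}\le(164+3\kappa)\mathcal D\le6\kappa\mathcal D$. By (15),
$$\mathbb E\Phi_{\min}^+\le\Big(1-\frac{\sigma}{6\kappa}\Big)\Phi_{\min}.$$
By (16), $\frac12\mathcal E\le\Phi_{\min}\le68\mathcal E$, and the stated bound follows.

Finally, each iteration applies one of finitely many affine maps that fix every KKT point. So the $k$-th step has length at most a constant times $\sqrt{\mathcal E_k}$. The $L^2$ norms of the steps are therefore summable. Hence the iterates converge in $L^2$ and almost surely, and the limit is a KKT point. ∎

## 5. Proof of Theorem 3

Write $\zeta^k=(x^k,\lambda^k)$ and $\zeta^*=(x^*,\lambda^*)$. Let $\hat x$ minimize $F_k$, and put $\hat\zeta=(\hat x,\ \lambda^k+A\hat x-b)$.

The map $\zeta^k\mapsto\hat\zeta$ is one step of Rockafellar's proximal method of multipliers [12]. It is the resolvent of the maximal monotone operator $(x,\lambda)\mapsto(\partial F(x)+A^\top\lambda,\ b-Ax)$, whose zeros are the KKT points. We use two standard facts [11, Proposition 1 and Theorem 1]:

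- $|\hat\zeta-\zeta^*|^2+|\hat\zeta-\zeta^k|^2\le|\zeta^k-\zeta^*|^2$.
- If the operator has a zero, resolvent iterations with summable errors converge to a zero.

**Inner accuracy.** Define $g_k,e_k\ge0$ by
$$
\tfrac12g_k^2=F_k(x^k)-\min F_k,\qquad \tfrac12e_k^2=F_k(x^{k+1})-\min F_k .
$$
Strong convexity gives $F_k(y)-\min F_k\ge\frac12|y-\hat x|_S^2$ for all $y$. In particular, $|\zeta^{k+1}-\hat\zeta|\le e_k$.

The quadratic part of $F_k$ has diagonal blocks $2I$. After rescaling, Lemma 6 therefore applies with $3|y-x|^2$ in place of $\frac32|y-x|^2$. At $y=x+(\hat x-x)/12$, its right side is at least $(F_k(x)-\min F_k)/24$. So each sweep multiplies the expected gap by at most $1-\frac1{24(8+3\log_2n)}$. By the choice of $T_k$,
$$
\|e_k\|_{L^2}\le(k+2)^{-2}\|g_k\|_{L^2}. \tag{17}
$$

**Stability.** Put $s_k=|\zeta^{k+1}-\zeta^k|$. The function $F_{k+1}-F_k$ is affine and $s_k$-Lipschitz in the norm $|\cdot|_S$. Hence, for every $y$,
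$$
F_{k+1}(x^{k+1})-F_{k+1}(y)\le\tfrac12e_k^2-\tfrac12|y-\hat x|_S^2+s_k\big(e_k+|y-\hat x|_S\big)\le\tfrac12(e_k+s_k)^2 .
$$
Together with the first standard fact, this gives
$$
g_{k+1}\le e_k+s_k\le|\zeta^k-\zeta^*|+2e_k,\qquad |\zeta^{k+1}-\zeta^*|\le|\zeta^k-\zeta^*|+e_k .
$$

Let $m_k=\max\big(\|\zeta^k-\zeta^*\|_{L^2},\ \|g_k\|_{L^2}\big)$. By (17), $m_{k+1}\le(1+2(k+2)^{-2})m_k$. Hence $m_k\le4\mathcal R$ for all $k$, and $\sum_k\|e_k\|_{L^2}\le4\mathcal R$. The errors are thus almost surely summable, and the second standard fact gives almost sure convergence.

**Rates.** We have $A\bar x^N-b=\lambda^N/N$ and $\|\lambda^N\|_{L^2}\le5\mathcal R$. This proves the feasibility bound. It also bounds the objective error from below, because
$$F(\bar x^N)-F(x^*)\ge-|\lambda^*|\,|A\bar x^N-b|.$$

For the upper bound, start from $F_k(x^{k+1})\le F_k(x^*)-\frac12|\hat x-x^*|^2+\frac12e_k^2$. Expanding both sides gives
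$$
\begin{aligned}
F(x^{k+1})-F(x^*)\le{}&\tfrac12\big(|\lambda^k|^2-|\lambda^{k+1}|^2\big)+\tfrac12\big(|x^k-x^*|^2-|x^{k+1}-x^*|^2\big)\\
&+e_k|x^{k+1}-x^*|+\tfrac12e_k^2 .
\end{aligned}
$$
Summing over $k<N$ and using convexity,
$$
N\big(F(\bar x^N)-F(x^*)\big)\le\tfrac12|x^0-x^*|^2+\sum_{k<N}\Big(e_k|x^{k+1}-x^*|+\tfrac12e_k^2\Big).
$$
The right side is nonnegative. By Cauchy–Schwarz, its expectation is at most $25\mathcal R^2$. ∎
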